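\documentclass{ws-ijmpa}
\usepackage{amsmath,amssymb}
\newcommand{\SLASH}[1]{/\!\!\! #1}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\RE}{\mathrm{Re}\,}

\begin{document}

\title{FORM FACTORS IN $B\to f_0(980)$ AND $D\to f_0(980)$ TRANSITIONS IN THE WHOLE CUT $q^2$ PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double spectral representation of transition form factors in the relativistic constituent quark model stops at the quark pseudothreshold $q^2=(m_2-m_1)^2$. We rewrite it as a convolution of the two wave functions in rapidity, integrated over a running spectator mass. This form needs no separate anomalous term and no regularization, and it applies to tensor numerators of any rank. For a large class of wave functions it gives the form factors in the whole $q^2$ plane cut from an explicit point $t_*$. For Gaussian wave functions it also covers the production region. With the usual $f_0(980)$ wave function, the first singularity of $F_+$ lies exactly at $m_1^2+m_2^2+2m_1m_3$, below the quark threshold.
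\keywords{Transition form factors; scalar mesons; dispersion relations; anomalous thresholds}
\end{abstract}

\ccode{PACS numbers: 11.55.Fv, 12.39.Ki, 13.20.He, 13.20.Fc}

\section{Light scalar mesons in $B$ and $D$ decays}

Whether the $f_0(980)$ is mainly a $\bar qq$ or a $\bar q^2q^2$ state\cite{jaffe} has not been settled. Weak decays of $B$- and $D$-mesons can test the $\bar qq$ component, provided that the pseudoscalar to scalar $(P\to S)$ form factors are under control. El-Bennich, Leitner, Loiseau and Dedonder\cite{source,bennich} derived these form factors in the dispersion formulation of the constituent quark model due to Melikhov.\cite{melikhov} A quark of mass $m_2$ turns into one of mass $m_1$ in the presence of a spectator of mass $m_3$, and the amplitude is a double integral over the invariant masses of the two $\bar qq$ pairs. We work in the same model, with a narrow $\bar qq$ scalar meson.

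The double integral is defined at $q^2<0$. At $q^2>0$ it acquires an anomalous, non-Landau term,\cite{ball,melikhov,lucha} whose end-point singularity must be regularized. The result holds only for $q^2\le(m_2-m_1)^2$, and larger momentum transfers are reached with fitted formulas.\cite{stech} The triangle graph with pointlike vertices is known in all regions, through spectral representations\cite{fronsdal} and through Feynman parameters, as recently discussed by Ivanov, Melikhov and Simula.\cite{ivanov} Once wave functions are inserted, the continuation depends on them, as was observed for the pion form factor in Ref.~\refcite{krutov}. The widest range for weak transitions that we know of is due to Choi.\cite{choi} For two pseudoscalar mesons with Gaussian wave functions, he continues the light-front overlap, which for $F_+$ equals the dispersion integral,\cite{melikhov} to the real interval $0<q^2<(m_1+m_2)^2$.

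Here we carry out the continuation to all complex $q^2$ off a cut, for general wave functions and arbitrary polynomial spin couplings. The new representation is Eq.~\eqref{master}, and the cut starts at the point $t_*$ of Eq.~\eqref{tstar}. For Gaussian wave functions we also reach real $q^2>(m_1+m_2)^2$. The scalar meson turns out to differ from the pseudoscalar one: its form factor is singular already below $(m_1+m_2)^2$. We obtain the discontinuity there, Eq.~\eqref{imF}, and its threshold behavior, Eq.~\eqref{edge}.

\section{Transition form factors}

We consider one flavor component of the $f_0(980)$, since the mixing angle only supplies an overall factor. With $t=q^2=(p_1-p_2)^2$, the form factors are defined by
\begin{equation}
\langle S(p_2)|J^\nu|P(p_1)\rangle=F_+(t)\,(p_1+p_2)^\nu+F_-(t)\,(p_1-p_2)^\nu .
\end{equation}
For $t<0$ the model gives\cite{source,melikhov}
\begin{equation}
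F_\pm(t)=\int\frac{ds_1\,ds_2}{\pi^2}\,\Phi_1(s_1)\,\Phi_2(s_2)\,\Delta_\pm(s_1,s_2,t).
\label{disp}
\end{equation}
The customary wave function of a pair with masses $m$ and $m'$ is
\begin{equation}
\Phi(s)=\frac{N}{s^{3/4}}\left[\frac{s^2-(m^2-m'^2)^2}{s-(m\pm m')^2}\right]^{1/2}e^{-4\tau k^2},
\qquad k^2=\frac{\lambda(s,m^2,m'^2)}{4s},
\label{gauss}
\end{equation}
with $N,\tau>0$ and $\lambda(a,b,c)=(a+b-c)^2-4ab$. The upper sign refers to a scalar and the lower one to a pseudoscalar meson.

Until Sec.~\ref{sec:prod} we use only the following properties, with all quark masses positive.
\begin{itemize}
\item[(i)] $\Phi_i$ is holomorphic outside a cut $(-\infty,\sigma_i]$, where $\sigma_1<(m_2+m_3)^2$ and $\sigma_2\le(m_1+m_3)^2$.
\item[(ii)] $\Phi_i$ falls faster than any power of $s$ in every sector $|\arg s|\le\pi/2-\delta$, $\delta>0$.
\item[(iii)] If $\sigma_2=(m_1+m_3)^2$, then $\Phi_2(s)=O(|s-\sigma_2|^{-1/2})$ near $\sigma_2$.
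\end{itemize}
The functions \eqref{gauss} have these properties, with $\sigma=|m^2-m'^2|$ for a pseudoscalar and $\sigma=(m+m')^2$ for a scalar meson.

The densities come from the triangle graph with all quarks on shell. Let $\tilde p_i^{\,2}=s_i$, $\tilde q=\tilde p_1-\tilde p_2$, $\tilde q^2=t$, $k_2=\tilde p_1-k_3$ and $k_1=\tilde p_2-k_3$. For a numerator $T$ we write
\begin{equation}
D[T]=\frac1{8\pi}\int d^4k_3\;T\;\delta_+(k_1^2-m_1^2)\,\delta_+(k_2^2-m_2^2)\,\delta_+(k_3^2-m_3^2),
\label{cut}
\end{equation}
where $\delta_+$ selects positive energies. Then $(\tilde p_1+\tilde p_2)^\nu\Delta_++\tilde q^\nu\Delta_-=D[T^\nu]$, with
\begin{align}
T^\nu&=\mathrm{Tr}\left[(\SLASH k_1+m_1)\gamma^\nu\gamma^5(\SLASH k_2+m_2)\gamma^5(m_3-\SLASH k_3)\right]\nonumber\\
&=2\,(A_2\tilde p_1+A_1\tilde p_2-Ak_3)^\nu .
\label{trace}
\end{align}
Here $A=A_1+A_2+A_3$ and
\begin{equation}
A_1=s_1-(m_2-m_3)^2,\quad A_2=s_2-(m_3+m_1)^2,\quad A_3=(m_2+m_1)^2-t .
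\end{equation}
Reversing the sign of $m_1$ in $A_2$ and $A_3$ gives the $P\to P$ vector transition.\cite{melikhov}

\subsection{Spectral densities and the running spectator mass}

We introduce a mass $\mu\ge m_3$ and two rapidities $\zeta$ and $\eta$ through
\begin{align}
t&=m_1^2+m_2^2-2m_1m_2\cosh\eta,\nonumber\\
s_1&=m_2^2+\mu^2+2m_2\,\mu\cosh(\zeta+\eta),\label{var}\\
s_2&=m_1^2+\mu^2+2m_1\,\mu\cosh\zeta,\nonumber
\end{align}
and define the integrals
\begin{equation}
J_n[g]=\frac1{16\pi^2}\int_{m_3^2}^\infty d\mu^2\,\frac{(\mu^2-m_3^2)^n}{n!}\int_{-\infty}^{\infty}d\zeta\;g(s_1,s_2).
\label{Jn}
\end{equation}
With $\partial_i=\partial/\partial s_i$, our first result is the following.

\medskip\noindent
{\em For $t<0$, the form factors \eqref{disp} are
\begin{equation}
F_\pm(t)=J_0\big[(A_2\pm A_1)\,\Phi_1\Phi_2\big]+J_1\big[(\partial_1\pm\partial_2)(A\,\Phi_1\Phi_2)\big].
\label{master}
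\end{equation}
More generally, every numerator polynomial in the momenta gives invariant amplitudes which are finite sums of terms $J_{a+b}[\partial_1^a\partial_2^b(W\Phi_1\Phi_2)]$, with $W$ a polynomial in $s_1$, $s_2$ and $t$.}

\medskip
To show this, we work in the plane of $\tilde p_1$ and $\tilde p_2$, in the frame where $\tilde q=(0,Q)$ and $\tilde p_1=(P,z)$. This plane contains exactly one pair of positive-energy vectors $\ell_2=(E,z_2)$ and $\ell_1=\ell_2-\tilde q$ with $\ell_i^2=m_i^2$. We put $\ell_3=\tilde p_1-\ell_2$ and $\mu^2=\ell_3^2$. Explicitly,
\begin{equation}
\mu^2=s_1+m_2^2+\frac{\lambda^{1/2}\lambda_q^{1/2}-(s_1-s_2+t)(m_2^2-m_1^2+t)}{2t},
\label{mu}
\end{equation}
where $\lambda=\lambda(s_1,s_2,t)$ and $\lambda_q=\lambda(t,m_1^2,m_2^2)$. Note that $\mu$ does not depend on $m_3$.

The first two delta functions in Eq.~\eqref{cut} give $k_2$ the longitudinal momentum $z_2$ and the energy $\sqrt{E^2+\kappa^2}$, where $\kappa$ is its transverse momentum. The third one then requires
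\[
P=\sqrt{E^2+\kappa^2}+\sqrt{m_3^2+(z-z_2)^2+\kappa^2}.
\]
There is a solution $\kappa^2>0$ if and only if $P-E>\sqrt{m_3^2+(z-z_2)^2}$, that is, if $\ell_3$ lies in the forward cone and $\mu>m_3$. The transverse integration gives $\pi$ and the two remaining ones give $1/(2\lambda^{1/2})$. Hence
\begin{equation}
D[1]=\frac{\Theta(\mu^2-m_3^2)}{16\,\lambda^{1/2}},
\label{D1}
\end{equation}
where the condition $\ell_3^0>0$ is understood here and below.

On the mass shell, a polynomial in $k_3$ is a sum of homogeneous harmonic polynomials $H_n(k_3)$, i.e., of contractions with symmetric traceless tensors of rank $n$. They obey Hobson's identity $H_n(\partial/\partial k)f(k^2)=2^nH_n(k)f^{(n)}(k^2)$. For $n\ge1$, with $x_+=\max(x,0)$, it gives
\[
H_n(k_3)\,\delta_+(k_3^2-m_3^2)=H_n\Big(\frac12\frac{\partial}{\partial k_3}\Big)\,\Theta(k_3^0)\,\frac{(k_3^2-m_3^2)_+^{\,n-1}}{(n-1)!},
\]
where $x_+^0=\Theta(x)$. We take $k_2$ as the integration variable in Eq.~\eqref{cut}. At fixed $\tilde q$, only $k_3=\tilde p_1-k_2$ depends on $\tilde p_1$, so the derivatives come out of the integral as derivatives in $\tilde p_1$. What is left is Eq.~\eqref{D1} integrated $n$ times over the squared spectator mass. On a function of $s_1$ and $s_2$, the operator $\frac12\partial/\partial\tilde p_1$ acts as $\tilde p_1\partial_1+\tilde p_2\partial_2$. A derivative acting on an explicit momentum yields a metric tensor, which drops out because $H_n$ is traceless. Therefore
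\begin{equation}
D[H_n(k_3)]=H_n(\tilde p_1\partial_1+\tilde p_2\partial_2)\,\frac{(\mu^2-m_3^2)_+^{\,n}}{16\,n!\,\lambda^{1/2}},
\label{tensor}
\end{equation}
with all momenta standing to the left of the derivatives. This is an analogue, for the cut graph, of the reduction of tensor loops to derivatives of scalar ones.\cite{davydychev} Its coefficients contain no inverse Gram determinant $1/\lambda$.

We insert Eq.~\eqref{tensor} into the spectral integral and move the derivatives onto the wave functions. There is no contribution from infinity, by (ii). There is none from the threshold singularity either. Indeed, $\mu^2-m_3^2\le s_2-(m_1+m_3)^2$ on the support, so (iii) and Cauchy's estimate give the integrable bound
\begin{equation}
(\mu^2-m_3^2)^n\,\Phi_2^{(n)}(s_2)=O\big((s_2-\sigma_2)^{-1/2}\big).
\label{thr}
\end{equation}
The same bound holds uniformly if $\Phi_2$ is smoothly cut off at a small distance from $\sigma_2$, so such a cutoff can be removed.

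Finally, we use $\ell_3$ as the integration variable. The map from $\ell_3$ to $s_1=(\ell_2+\ell_3)^2$ and $s_2=(\ell_1+\ell_3)^2$ is one to one on the forward cone, because $s_1-s_2$ fixes $z$ and $s_1$ then fixes $P>0$. Let $\ell_3$ and $\ell_2$ have the rapidities $\zeta$ and $-\eta$ relative to $\ell_1$. This gives Eq.~\eqref{var} and
\begin{equation}
\frac{ds_1\,ds_2}{\lambda^{1/2}}=2\,d^2\ell_3=d\mu^2\,d\zeta .
\end{equation}
The general statement follows, and the cases $n=0,1$ with the trace \eqref{trace} give Eq.~\eqref{master}.

As a check, consider the elastic $P\to P$ case $m_1=m_2=m$ at $t=0$, where $s_1=s_2=s$. Put $X=s+m^2-m_3^2=2m\sqrt s\cosh L$ and $\lambda_3=\lambda(s,m^2,m_3^2)$. Then $16\pi^2J_n[g]=\int ds\,v_n\,g$, with $v_0=2L$ and $v_1=2XL-2\lambda_3^{1/2}$. Since $v_0-dv_1/ds=\lambda_3^{1/2}/s$, Eq.~\eqref{master} becomes
\[
F_+(0)=\int ds\;\Phi^2(s)\,\frac{\lambda_3^{1/2}\,[s-(m-m_3)^2]}{8\pi^2s},
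\]
which is the normalization integral of the model.\cite{melikhov}

\subsection{Continuation to the cut plane}
\label{sec:cont}

Apart from polynomials in $t$, the momentum transfer now enters only through a shift of rapidity. We assign angles $a_i(\mu)\in[0,\pi]$ to the tips of the cuts of the wave functions by
\begin{equation}
\sigma_1=m_2^2+\mu^2+2m_2\mu\cos a_1(\mu),\qquad \sigma_2=m_1^2+\mu^2+2m_1\mu\cos a_2(\mu),
\label{angles}
\end{equation}
with $a_i=\pi$ when the cosine would be smaller than $-1$. We set
\begin{equation}
\theta_*=\min\{\pi,\ a_1(m_3)+a_2(m_3)\},\qquad t_*=m_1^2+m_2^2-2m_1m_2\cos\theta_* .
\label{tstar}
\end{equation}
This is the Karplus--Sommerfield--Wichmann threshold\cite{karplus} of a pointlike triangle with squared external masses $\sigma_1$ and $\sigma_2$. Our main result is that it governs the composite form factors.

\medskip\noindent
{\em Under conditions} (i)--(iii), {\em the form factors $F_\pm$, and the amplitudes of any polynomial numerator, are holomorphic in $\mathbb C\setminus[t_*,\infty)$. They are given there by the same integrals $J_n$, with $\zeta$ running along the path \eqref{path} below.}

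\medskip
The proof is a pinch analysis in $\zeta$, of the kind familiar from Hadamard's multiplication theorem and from Feynman integrals.\cite{eden} We first show that
\begin{equation}
a_1(\mu)+a_2(\mu)\ge\theta_*\qquad\text{for all }\mu\ge m_3 .
\label{mono}
\end{equation}
For $\mu>m_3$ both angles are positive. Wherever their sum is below $\pi$, differentiating Eq.~\eqref{angles} gives
\begin{equation}
\frac{d(a_1+a_2)}{d\mu}=\frac{\sin(a_1+a_2)}{\mu\sin a_1\sin a_2}+\frac1{m_2\sin a_1}+\frac1{m_1\sin a_2}>0 .
\label{deriv}
\end{equation}
If the sum is below $\pi$ at some $\mu$, it therefore keeps decreasing as $\mu$ is lowered to $m_3$. This proves Eq.~\eqref{mono}.

The domain $\mathbb C\setminus[t_*,\infty)$ is the image of the strip $|\IM\eta|<\pi$ with the points $\pm i\theta$, $\theta\ge\theta_*$, removed. Equation~\eqref{var} is invariant under $(\zeta,\eta)\to(-\zeta,-\eta)$, so we may take $\eta=\xi_0+i\theta$ with $0\le\theta<\pi$. In the strip $-\pi<\IM\zeta<\pi-\theta$, the integrand is holomorphic except on the vertical cuts
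\begin{align}
\RE\zeta&=-\xi_0, & |\IM\zeta+\theta|&\ge a_1(\mu) &&\text{from }\Phi_1,\nonumber\\
\RE\zeta&=0, & |\IM\zeta|&\ge a_2(\mu) &&\text{from }\Phi_2 .
\label{slits}
\end{align}
We choose a piecewise linear path
\begin{equation}
\zeta=\xi-ih(\xi),\qquad 0\le h\le\theta,\qquad h=\theta/2\ \text{ for }|\xi|\ge|\xi_0|+2,
\label{path}
\end{equation}
that passes through both gaps.
\begin{itemize}
\item If $\xi_0\ne0$, we take $h=0$ near $\xi=0$ and $h=\theta$ near $\xi=-\xi_0$, independently of $\mu$.
\item If $\xi_0=0$ and $\theta<\theta_*$, we fix $\delta>0$ with $2\delta<\theta_*-\theta$ and $\delta<\min_\mu a_1(\mu)$. This minimum is positive by (i). For $|\xi|\le1$ we take $h=\max\{0,\theta-a_1(\mu)+\delta\}$. Then $\theta-h\le a_1(\mu)-\delta$, and by Eq.~\eqref{mono} either $h=0$ or $h<a_2(\mu)-\delta$.
\end{itemize}
In both cases the path avoids all singularities, except for $\mu=m_3$, $\zeta=0$ in case (iii). It is real near that point, so Eq.~\eqref{thr} bounds the integrand by a multiple of the integrable function $(\mu-m_3+\zeta^2)^{-1/2}$.

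To control large $\mu$ and $|\xi|$ we use the factorization
\begin{equation}
m^2+\mu^2+2m\mu\cosh\zeta=(\mu+me^{\zeta})(\mu+me^{-\zeta}).
\label{factor}
\end{equation}
The phases of the two factors have opposite signs and do not exceed $|\IM\zeta|$ in size. Their moduli are at least $(\mu+me^{\pm\xi})\cos(\IM\zeta/2)$. Thus $|s_1|$ and $|s_2|$ are both of order $\mu(\mu+e^{|\xi|})$ on the path. On its two ends $|\arg s_i|\le\theta/2<\pi/2$, and on its bounded middle part $\arg s_i\to0$ as $\mu\to\infty$. By (ii) and Cauchy's estimate, the integrand falls faster than any power of $\mu(\mu+e^{|\xi|})$.

Now keep the path fixed and let $\eta$ vary in a small disk. The variable $s_2$ does not change, $s_1$ stays off the cut of $\Phi_1$, and the above bounds hold uniformly. The integrals are therefore holomorphic in that disk. Two paths that pass through the same gaps, with their ends in the sectors of decay, give the same value by Cauchy's theorem. The local functions thus join into one holomorphic function, which equals the original integral for real $\eta$. It is even in $\eta$, hence holomorphic in $t$, also at the pseudothreshold $\eta=0$. This completes the proof.

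In the usual cases the path can be taken straight. If $\sigma_1\le m_2^2+m_3^2$ and $\sigma_2\le m_1^2+m_3^2$, as for two Gaussian pseudoscalar mesons, then $a_i(\mu)\ge\pi/2$ and $t_*=(m_1+m_2)^2$. The choice $h=\theta/2$ works in the entire cut plane. Equivalently, Eq.~\eqref{master} holds with real $\zeta$ and
\begin{align}
s_1&=m_2^2+\mu^2+2m_2\mu\cosh(\zeta+\eta/2),\nonumber\\
s_2&=m_1^2+\mu^2+2m_1\mu\cosh(\zeta-\eta/2).
\label{sym}
\end{align}
For the Gaussian $P\to S$ transition, $h=0$ works whenever $\theta<\pi/2$. Equations~\eqref{var}--\eqref{master} then hold as they stand for all real $t<m_1^2+m_2^2$.

The representation also explains the known anomalous term. Let $m_2>m_1$ and $0<t<(m_2-m_1)^2$, and go to the rest frame of $\tilde q$. There $\ell_2$ has the momentum $z_0=\lambda_q^{1/2}/(2\sqrt t)$, and $\tilde p_1$ has the momentum $\pm z$ with $z=\lambda^{1/2}/(2\sqrt t)$. The energy of $\ell_3$ is fixed by $s_1-s_2$, and we write it as $\sqrt{m_3^2+r^2}$. The condition $\mu>m_3$ reads $r>|z\mp z_0|$. A point $(s_1,s_2)$ is thus covered once if $|z-z_0|<r<z+z_0$. This is the triangle inequality for the three-momenta and defines the normal region. It is covered twice if $r>z+z_0$, a region which extends from the normal one to the curve $s_1=(\sqrt{s_2}+\sqrt t)^2$. This is the anomalous density of Refs.~\refcite{melikhov} and \refcite{lucha}, including its factor of two.

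\subsection{The production region}
\label{sec:prod}

We now take the Gaussian functions \eqref{gauss}. At large $|s|$ they equal $e^{-\tau_is}$ times a factor bounded by a power.

\medskip\noindent
{\em For Gaussian wave functions, $F_\pm(t+i0)$ exists and is analytic at every real $t>(m_1+m_2)^2$, with the possible exception of
\begin{equation}
t_s=(\tau_1+\tau_2)\left(\frac{m_1^2}{\tau_1}+\frac{m_2^2}{\tau_2}\right)
\end{equation}
and, for a scalar meson, of two further points specified below.}

\medskip
Here $\eta=\xi_0+i\pi$ with $\xi_0\ne0$. The exponent in the integrand is minus
\[
\tau_1s_1+\tau_2s_2=\tau_1m_2^2+\tau_2m_1^2+(\tau_1+\tau_2)\mu^2+\mu\,(Z_+e^{\zeta}+Z_-e^{-\zeta}),
\]
where $Z_\pm=\tau_2m_1+\tau_1m_2e^{\pm\eta}$. Both $Z_\pm$ are real, and they are nonzero unless $t=t_s$.

For $\xi\to\pm\infty$ we take $h=\pi/4$ if $Z_\pm>0$ and $h=3\pi/4$ if $Z_\pm<0$. In between we keep $0<h<\pi$, with $h(0)<a_2(\mu)$ and $h(-\xi_0)>\pi-a_1(\mu)$, which avoids the cuts \eqref{slits}. Then
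\[
\RE(\tau_1s_1+\tau_2s_2)\ge(\tau_1+\tau_2)\mu^2-C\mu+c\,\mu\,e^{|\xi|},\qquad c>0,
\]
uniformly for $\eta$ in a small disk, so the integrals are holomorphic there. For $\theta$ slightly below $\pi$, the real part of $Z_\pm e^{\pm\zeta}$ is positive on the new ends and on those of the path \eqref{path}, and hence between them. The two integrals therefore agree.

For the scalar meson $a_2(m_3)=0$. When $\mu$ is close to $m_3$, the path must then keep a short real piece around $\zeta=0$. On this piece $s_1$ is as close as we like to
\[
\bar s_1=m_2^2+m_3^2+\frac{m_3}{m_1}\,(m_1^2+m_2^2-t)<(m_2-m_3)^2 .
\]
The function $\Phi_1$ continues across the real axis at $\bar s_1$ unless $\bar s_1=0$ or $\bar s_1=-|m_2^2-m_3^2|$. Away from these two values of $t$ the argument is unchanged.

\subsection{The first singularity of the $P\to S$ form factor}

Let $\Phi_1$ and $\Phi_2$ be the pseudoscalar and scalar functions \eqref{gauss}, with $m_2>m_1$ and $m_2>m_3$. Then $a_2(m_3)=0$ and $\cos a_1(m_3)=-m_3/m_2$, so that
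\begin{equation}
t_*=m_1^2+m_2^2+2m_1m_3<(m_1+m_2)^2 .
\label{tf0}
\end{equation}
The domain found above cannot be enlarged at this point.

\medskip\noindent
{\em The point \eqref{tf0} is a singularity of $F_+$. As $t$ decreases to $t_*$,
\begin{equation}
\IM F_+(t+i0)=-K\,(t-t_*)^{7/2}\,[1+o(1)],\qquad K>0 .
\label{edge}
\end{equation}}

We first derive the discontinuity for $t_*<t<(m_1+m_2)^2$. Put $\eta=\xi_0+i\theta$ with $\theta_*<\theta<\pi$, so that $t\pm i0$ corresponds to $\xi_0\to0^\mp$. Consider an integrand $g_1(s_1)g_2(s_2)$, where $g_i$ is $\Phi_i$ times a real polynomial. Masses $\mu$ with $a_1(\mu)+a_2(\mu)>\theta$ give no discontinuity. For the others, the upper cut of $g_1$ and the lower cut of $g_2$ meet along $\zeta=-iy$, $a_2(\mu)<y<\theta-a_1(\mu)$, where
\begin{equation}
s_1=m_2^2+\mu^2+2m_2\mu\cos(\theta-y),\qquad s_2=m_1^2+\mu^2+2m_1\mu\cos y .
\label{eucl}
\end{equation}
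The path runs between the two cuts, downward for $t+i0$ and upward for $t-i0$. Write $g_i^\pm=g_i(s_i\pm i0)$. The integrand is $g_1^-g_2^+$ to the left of both cuts, $g_1^+g_2^-$ to the right of both, and $g_1^\mp g_2^\mp$ between them for $t\pm i0$. The difference of the two $\zeta$ integrals is therefore
\begin{equation}
-i\int dy\,(g_1^+-g_1^-)(g_2^+-g_2^-)=4i\int dy\;\IM g_1^+\;\IM g_2^+ .
\label{jump}
\end{equation}

From Eq.~\eqref{eucl} we have $ds_1ds_2=\sqrt{-\lambda}\,d\mu^2dy$, with
\[
\sqrt{-\lambda}=2\,[m_1m_2\sin\theta+m_2\mu\sin(\theta-y)+m_1\mu\sin y]>0 .
\]
Let $y_i$ be the angle that Eq.~\eqref{angles} assigns to $s_i$ in place of $\sigma_i$, at $\mu=m_3$. By Eq.~\eqref{deriv}, applied to $s_i$ in place of $\sigma_i$, the map \eqref{eucl} is one to one onto the region
\[
R(t)=\{\,s_1<\sigma_1,\ \ s_2<\sigma_2,\ \ y_1+y_2<\theta\,\}.
\]
On $R(t)$ the boundary values of $\Phi_1$ are bounded and those of $\Phi_2$ are integrable.

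The derivative terms of Eq.~\eqref{master} are obtained by shifting the argument of one $g_i$ and differentiating with respect to the shift. This commutes with taking boundary values, as distributions in $t$, because the integrals grow at most like a power of $1/|\IM t|$. After the change of variables the derivative falls on the Lipschitz function $(\mu^2-m_3^2)_+/\sqrt{-\lambda}$. Equation~\eqref{mu} gives
\[
\partial_j\,\frac{\mu^2-m_3^2}{\sqrt{-\lambda}}=\frac{\beta_j}{\sqrt{-\lambda}}
\]
for either sign of $\lambda^{1/2}\lambda_q^{1/2}$, since that term contributes a function of $t$ alone to the quotient. Here $u_1=s_1+m_3^2-m_2^2$, $u_2=s_2+m_3^2-m_1^2$ and
\[
\beta_1=\frac{(s_1+s_2-t)u_2-2s_2u_1}{\lambda},\qquad \beta_2=\frac{(s_1+s_2-t)u_1-2s_1u_2}{\lambda}.
\]
With $B_\pm=A_2\pm A_1-(\beta_1\pm\beta_2)A$, we arrive at
\begin{equation}
\IM F_\pm(t+i0)=\frac1{8\pi^2}\int_{R(t)}\frac{ds_1\,ds_2}{\sqrt{-\lambda}}\;B_\pm\;\IM\Phi_1(s_1+i0)\;\IM\Phi_2(s_2+i0).
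\label{imF}
\end{equation}
For simple poles $\Phi_i=1/(s_i-\sigma_i)$ and unit numerator, the same expression gives the known anomalous density $1/(8\sqrt{-\lambda})$ of the pointlike graph.\cite{lucha}

It remains to show that Eq.~\eqref{imF} does not vanish near $t_*$. This needs care, because $B_+$ is zero at the point to which $R(t)$ shrinks. Put $w=\cos\theta$, $x=m_3/(m_1+m_3)$ and $d=2m_1m_2\,x\,(\cos y_1-w)$. At $s_2=\sigma_2$ one has $A_2=0$ and
\[
u_1=x(s_1+s_2-t)+d,\qquad u_2=2xs_2,\qquad A_1-xA=d .
\]
It follows that $\beta_1+\beta_2=x-d\,(s_2-s_1+t)/\lambda$, and so
\begin{equation}
B_+\big|_{s_2=\sigma_2}=d\left[1+\frac{A\,(s_2-s_1+t)}{\lambda}\right].
\label{Bthr}
\end{equation}
At $y_1=\theta$ the quantities in the bracket are
\begin{gather*}
A=2m_2(m_1+m_3)(1+w),\qquad s_2-s_1+t=2(m_1+m_3)(m_1-m_2w),\\
\lambda=-4m_2^2(m_1+m_3)^2(1-w^2).
\end{gather*}
For $w=-m_3/m_2$ the bracket equals $(m_2-m_1)/(m_2+m_3)$, which is positive.

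Now let $\epsilon=\theta-\theta_*$, which is proportional to $t-t_*$ to leading order, and let $u=y_1-\theta_*$. The region $R(t)$ is the triangle $u>0$, $y_2>0$, $u+y_2<\epsilon$. To leading order, and with positive coefficients, $\sigma_1-s_1\propto u$ and $\sigma_2-s_2\propto y_2^2$. Since $B_+$ is smooth there, Eq.~\eqref{Bthr} gives $B_+=b\,(\epsilon-u)+O(\epsilon^2)$ with $b>0$. Equation~\eqref{gauss} gives
\[
\IM\Phi_1\simeq c_1(\sigma_1-s_1)^{1/2},\qquad \IM\Phi_2\simeq-c_2(\sigma_2-s_2)^{-1/2},\qquad c_1,c_2>0 .
\]
The leading term of Eq.~\eqref{imF} is thus a negative constant times
\[
\int_0^\epsilon du\;u^{1/2}(\epsilon-u)\int_0^{\epsilon-u}dy_2=\frac{16}{105}\,\epsilon^{7/2},
\]
which proves Eq.~\eqref{edge}.

\section{Numerical applications}

The threshold $t_*$ does not depend on the Gaussian size parameters or on the mixing angle. We take the masses of Ref.~\refcite{bennich}, in GeV: $m_u=m_d=0.35$, $m_c=1.62$, $m_b=4.92$, $M_B=5.279$, $M_D=1.869$, $M_{f_0}=0.980$ and $M_\pi=0.139$. The table compares, in GeV$^2$, the end of the decay region, the limit of the earlier double spectral representation and the new limit. The $f_0$ entries refer to its nonstrange component.

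\begin{center}
\begin{tabular}{lccc}
\hline
Transition & $(M_1-M_2)^2$ & $(m_2-m_1)^2$ & $t_*$\\
\hline
$B\to f_0(980)$ & 18.48 & 20.88 & 24.57\\
$D\to f_0(980)$ & 0.79 & 1.61 & 2.99\\
$B\to\pi$ & 26.42 & 20.88 & 27.77\\
$D\to\pi$ & 2.99 & 1.61 & 3.88\\
\hline
\end{tabular}
\end{center}

With these masses, the earlier representation misses the upper 21\% of the $q^2$ range in $B\to\pi$ and the upper 46\% in $D\to\pi$. Equations~\eqref{master} and \eqref{sym} cover both ranges, in agreement with the real interval found for the light-front overlap in Ref.~\refcite{choi}, and they extend to all complex $q^2$ off the cut. For lighter constituent masses, such as those of Ref.~\refcite{stech}, the quark threshold itself falls inside the decay region. The model is then continued by Sec.~\ref{sec:prod}, but its quark cut should not be mistaken for a hadronic one.

For the $f_0(980)$, the decay region was already accessible, and Eq.~\eqref{master} replaces the normal and regularized anomalous terms by one absolutely convergent integral. The continuation adds that the Taylor series of $F_+$ about $q^2=0$ has radius of convergence exactly $t_*$. It also justifies an expansion of $F_\pm$ in the conformal variable
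\[
\frac{\sqrt{t_*-t}-\sqrt{t_*}}{\sqrt{t_*-t}+\sqrt{t_*}},
\]
which converges in the whole cut plane. The modulus of this variable stays below $0.34$ in $B\to f_0(980)$ decays and below $0.08$ in $D\to f_0(980)$ decays.

The singularities at $24.57$ and $2.99$~GeV$^2$ lie below the lightest hadrons in the corresponding channels, at $M_B^2=27.87$ and $M_D^2=3.49$~GeV$^2$. They arise because the radial factor $e^{-4\tau k^2}$ of the scalar meson does not vanish at $k=0$, as that of a $P$-wave should. Replacing it by $k\,e^{-4\tau k^2}$ cancels the threshold root in Eq.~\eqref{gauss} and gives $\sigma_2=|m_1^2-m_3^2|$. By Sec.~\ref{sec:cont} the anomalous cut then disappears, $t_*$ moves to $(m_1+m_2)^2$, and Eq.~\eqref{sym} applies. We suggest this form for future fits of the $f_0(980)$ wave function. We have not refitted the parameters or evaluated the integrals numerically, and the width of the $f_0(980)$ and its four-quark component remain outside the model.

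\end{document}
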